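\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\large\bf A short proof of asymptotic normality for empirical likelihood\\ with estimating equations under density ratio models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
{\small
\begin{quotation}
\noindent
Yuan, Li and Wu (2021) established the asymptotic normality of the maximum empirical likelihood estimator in a two-sample density ratio model with estimating equations. We give a short, self-contained proof of their theorem. A change of weights splits the profile log-likelihood exactly into a logistic part and an ordinary empirical likelihood ratio. A least-squares inequality controls the second part and yields feasibility, the root-$n$ rate and the quadratic approximation without Lagrange multipliers. One linear identity then replaces the calculation of the score covariance. The proof uses one derivative and two moments of the estimating function, where the original assumes two and three. The chi-square limits of two likelihood ratio statistics follow in a few lines.

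\medskip\noindent
{\bf Keywords:} Asymptotic normality, case-control sampling, density ratio model, empirical likelihood, estimating equations.
\end{quotation}
}
\hrule

\section{Introduction}

\subsection{Problem setup}

Consider independent random samples of sizes $n_0$ and $n_1$ from distributions $F_0$ and $F_1$. The density ratio model (DRM) leaves $F_0$ arbitrary and postulates
\begin{equation}\label{drm}
dF_1(x)=\exp\{\theta^\top Q(x)\}\,dF_0(x),\qquad Q(x)=(1,q(x)^\top)^\top,
\end{equation}
for a known $d$-dimensional function $q$. Side information, and possibly a further parameter $\psi\in\mathbb R^p$, enter through $r\ge p$ estimating equations (EEs)
\begin{equation}\label{ee}
E_0\{g(X;\psi,\theta)\}=0,
\end{equation}
where $E_0$ is expectation under $F_0$. For instance, $g=\psi x-x\exp\{\theta^\top Q(x)\}$ makes $\psi$ the ratio of the two means.

The main result of Yuan, Li and Wu (2021, Theorem 1), cited below as YLW, states that the maximum empirical likelihood estimator (MELE) of $(\psi,\theta)$ is asymptotically normal with an explicit covariance matrix. Our goal is to prove it with as little machinery as possible.

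\subsection{Literature review}

The proof in YLW follows the route that Qin and Lawless (1994) introduced for one sample and Qin et al.\ (2015) used for case-control data. It has four stages:
\begin{enumerate}
\item[(i)] the MELE and its Lagrange multipliers are root-$n$ consistent, a step for which YLW refer to the arguments of those two papers;
\item[(ii)] the saddle-point equations are linearized jointly in the parameters and the multipliers;
\item[(iii)] the covariance matrix of the score is computed block by block, and contains a rank-one correction due to the fixed sample sizes;
\item[(iv)] this correction is checked to cancel in the final formula.
\end{enumerate}
We know of no other proof of the theorem in this generality.

The ideas used here have clear precedents. The link between the DRM and logistic regression is classical (Prentice and Pyke, 1979; Qin and Zhang, 1997). Zou, Fine and Yandell (2002) factored the empirical likelihood (EL) of an exponential tilt mixture model, and our factorization is of the same kind. Stacking a conditional score with moment conditions appears in Imbens (1992), Imbens and Lancaster (1994) and Qin (2000). That fixed and random stratum sizes can give the same limit is familiar from Prentice and Pyke (1979), Carroll, Wang and Wang (1995) and Tripathi (2011).

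Our Lemma~\ref{lem:ls} is an elementary bound of the type known for self-concordant functions (Nesterov and Nemirovskii, 1994; see Owen, 2013, for EL). It uses the weights of Euclidean likelihood (Owen, 2001). Namkoong (2026) also combines explicit linear weights with a duality bound to approximate EL by a quadratic. Obtaining a rate by comparing the criterion at the estimator and at the truth is as in Newey and Smith (2004). Our last step, a comparison with the minimizer of a quadratic, is standard (Pakes and Pollard, 1989).

\subsection{Our contributions}

We replace the four stages above by three short facts.
\begin{enumerate}
\item[(1)] The profile log-likelihood is exactly a logistic log-likelihood minus half of an ordinary EL ratio statistic.
\item[(2)] An EL ratio statistic lies between $T/(1+\delta)$ and $T/(1-\delta)$, where $T$ and $\delta<1$ come from one least-squares fit. The lower bound needs no condition on $\delta$. This replaces stages (i) and (ii).
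\item[(3)] The centered sample label is a fixed linear combination of the estimating functions, at every parameter value. It follows that the influence function has mean zero within each sample. This replaces stages (iii) and (iv).
\end{enumerate}
The only limit theorems we use are the central limit theorem and the uniform law of large numbers. In particular, no asymptotic result about EL or logistic regression is assumed, and the root-$n$ rate is proved in full.

Section 2 states the results and Section 3 discusses them. The conditions are listed in the Appendix. The proofs follow in the Supplementary Material, whose Sections S1 and S2 contain the whole proof of the main theorem.

\section{Empirical likelihood and inference on $(\psi,\theta)$}

Write the pooled data as $(D_k,X_k)$, $k=1,\dots,n$, where $n=n_0+n_1$ and $D_k\in\{0,1\}$ is the sample label. Let $\eta=(\psi^\top,\theta^\top)^\top$ have true value $\eta^*$, and put $\lambda=n_1/n$. Define
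\begin{gather*}
\omega(x;\theta)=\exp\{\theta^\top Q(x)\},\qquad h=1+\lambda(\omega-1),\qquad h_1=\lambda\omega/h,\\
G(x;\eta)=\big(\omega(x;\theta)-1,\;g(x;\eta)^\top\big)^\top .
\end{gather*}
The profile empirical log-likelihood under \eqref{drm} and \eqref{ee} is
\begin{equation}\label{profile}
\ell_n(\eta)=\sup\Big\{\sum_k\log(np_k):\ p_k>0,\ \sum_kp_k=1,\ \sum_kp_kG(X_k;\eta)=0\Big\}+\sum_kD_k\theta^\top Q(X_k),
\end{equation}
with $\sup\emptyset=-\infty$. This is the function that YLW express through Lagrange multipliers. We also need the dual, or logistic, log-likelihood
\[
\ell_{nd}(\theta)=\sum_k\{D_k\theta^\top Q(X_k)-\log h(X_k;\theta)\}.
\]
With all functions evaluated at $\eta^*$, let
\begin{align*}
A_{\theta\theta}&=(1-\lambda)E_0(h_1QQ^\top), & A_{uu}&=E_0(GG^\top/h),\\
A_{\theta u}&=E_0(\partial G/\partial\theta^\top)^\top-E_0(h_1QG^\top), & A_{\psi u}&=E_0(\partial G/\partial\psi^\top)^\top,
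\end{align*}
and
\[
U=\begin{pmatrix}0&A_{\psi u}\\ A_{\theta\theta}&A_{\theta u}\end{pmatrix},\qquad
V=\begin{pmatrix}A_{\theta\theta}&0\\0&A_{uu}\end{pmatrix},\qquad J=UV^{-1}U^\top .
\]

\begin{theorem}\label{thm:main}
Suppose Conditions C1--C5 of the Appendix hold, and let $B$ be a sufficiently small closed ball centered at $\eta^*$, not depending on $n$. With probability tending to one, $\ell_n$ attains a finite maximum on $B$. Any maximizer $\hat\eta$ satisfies
\[
n^{1/2}(\hat\eta-\eta^*)\to N(0,J^{-1})\quad\text{in distribution.}
\]
\end{theorem}

YLW write the MELE as an $\arg\max$ without specifying a domain. The argument of Qin and Lawless (1994), on which they rely, concerns the maximizer over a ball of radius $n^{-1/3}$ around the truth. Theorem~\ref{thm:main} covers that estimator, because with probability tending to one $\hat\eta$ lies in the smaller ball and the two maxima agree. It also covers every consistent sequence of global maximizers, because these maximize $\ell_n$ over $B$ with probability tending to one.

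A global maximizer therefore has the stated limit if and only if it is consistent. Local conditions such as C1--C5 cannot guarantee consistency, as Liang and Chen (2023) emphasize for one sample. Here is an example in the present model.

\begin{example}\label{ex}
Let $F_0=N(1,1)$, $F_1=N(2,1)$, $q(x)=x$ and $g=\psi\,(x-\psi,\;x^2-2)^\top$, with $\psi\in\mathbb R$ and $\psi^*=1$. The conditions hold, both as given here and as given by YLW. Yet, with probability tending to one, no global maximizer of $\ell_n$ lies in $B$.
\end{example}

The usual identifiability assumption removes the difficulty.

\begin{corollary}\label{cor}
In addition to C1--C5, let $\Psi$ and $\Theta_0$ be compact neighborhoods of $\psi^*$ and $\theta^*$. Suppose that on $\Psi\times\Theta_0$ the function $G$ is continuous in $\eta$ and $\|G\|^2\le R$, with $R$ as in C5. Suppose also that $\psi^*$ is the only root of $E_0\{g(X;\psi,\theta^*)\}=0$ in $\Psi$. Then any maximizer of $\ell_n$ over $\Psi\times\mathbb R^{d+1}$ has the limit in Theorem~\ref{thm:main}.
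\end{corollary}

The same proof yields Theorems 2 and 3 of YLW, with the maxima taken over $B$.

\begin{theorem}\label{thm:lr}
Assume C1--C5. Let $H$ be a continuously differentiable map into $\mathbb R^{t}$ with $H(\eta^*)=0$ and with a Jacobian of rank $t$ at $\eta^*$. Then
\[
R_n=2\Big\{\ell_n(\hat\eta)-\sup_{\eta\in B,\,H(\eta)=0}\ell_n(\eta)\Big\}\to\chi^2_t\quad\text{in distribution.}
\]
\end{theorem}

\begin{theorem}\label{thm:valid}
Under C1--C5, $W_n=2\{\sup_\theta\ell_{nd}(\theta)-\ell_n(\hat\eta)\}\to\chi^2_{r-p}$ in distribution.
\end{theorem}

\section{Discussion}

The proof explains the form of $J$. The matrices $U^\top$ and $V$ are the expected Jacobian and the second-moment matrix of a single estimating function $\phi$, which stacks the logistic score and $G/h$. Thus $J^{-1}$ is the optimal method-of-moments covariance for $\phi$ under sampling with random labels. Fixing $n_0$ and $n_1$ removes the variation of one linear combination of $\phi$, namely $D-\lambda$. That combination does not depend on $\eta$, so the limit is unchanged.

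We have not revisited the results of YLW on distribution functions and quantiles.

\section*{Appendix: Regularity conditions}

\begin{itemize}
\item[C1.] $n\to\infty$, and $\lambda=n_1/n\in(0,1)$ is constant.
\item[C2.] Model \eqref{drm} holds at $\theta^*$, and $E_0\{\omega(X;\theta)\}<\infty$ for $\theta$ near $\theta^*$.
\item[C3.] $E_0(QQ^\top)$ is finite and positive definite.
\item[C4.] At $\eta^*$, $E_0(g)=0$, the matrix $E_0(\partial g/\partial\psi^\top)$ has rank $p$, and $E_0(GG^\top)$ is finite and positive definite.
\item[C5.] On a closed ball $B_0$ centered at $\eta^*$, $G(x;\eta)$ is continuously differentiable in $\eta$, and $\|G\|^2+\|\partial G/\partial\eta^\top\|\le R(x)$ for a function $R$ that is integrable under $F_0$ and $F_1$.
\end{itemize}

Conditions C1--C4 are those of YLW, except that their rank condition is printed with $\partial\eta$ in place of $\partial\psi$. Given the other conditions, the form above is equivalent to the invertibility of $J$, which their statement presupposes. Condition C5 is weaker than theirs, which asks for integrable bounds on $\|G\|^3$, on $\|\partial G/\partial\eta^\top\|^2$ and on the second derivatives of $G$.

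\bigskip
\begin{center}{\large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Some preliminary results}

\subsection{A factorization}

Put $m(x;\eta)=G(x;\eta)/h(x;\theta)$, and change weights in \eqref{profile} to $w_k=p_kh(X_k;\theta)$. Then $\sum w_km(X_k;\eta)=\sum p_kG(X_k;\eta)$. When this vector vanishes we have $\sum w_k=\sum p_k$, because $h-1$ is $\lambda$ times the first entry of $G$. Hence
\begin{equation}\label{factor}
\ell_n(\eta)=\ell_{nd}(\theta)-\tfrac12K_n(\eta),
\end{equation}
where $K_n(\eta)$ is the value at $z_k=m(X_k;\eta)$ of the ordinary EL ratio statistic
\[
K=-2\sup\Big\{\sum_k\log(nw_k):\ w_k>0,\ \sum_kw_k=1,\ \sum_kw_kz_k=0\Big\}\in[0,\infty].
\]

\subsection{Two lemmas}

\begin{lemma}\label{lem:ls}
For any vectors $z_1,\dots,z_n$, let $b_k=a^\top z_k$, where $a$ minimizes $\sum(1-a^\top z_k)^2$. Put $T=\sum b_k^2$ and $\delta=\max|b_k|$. Then
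\[
K\ge\frac{T}{1+\delta}\ge\frac{T}{1+T^{1/2}},\qquad
K\le\frac{T}{1-\delta}\ \text{ if }\delta<1,\qquad
\Big\|\sum z_k\Big\|^2\le T\sum\|z_k\|^2 .
\]
\end{lemma}

\begin{proof}
The normal equations are $\sum z_k=\sum b_kz_k$. They give the last claim by Cauchy--Schwarz, and they give $\sum b_k=T$ on multiplying by $a^\top$. Clearly $\delta\le T^{1/2}$. We use $\log y\le y-1$ and, from the power series,
\[
\log(1+x)\ge x-\frac{x^2}{2(1-\rho)}\qquad\text{for }|x|\le\rho<1 .
\]

For the lower bound, let $\tau=1/(1+\delta)$, so that $|\tau b_k|\le1-\tau$. Feasible weights satisfy $\sum w_kb_k=0$, and so $\sum\log\{nw_k(1+\tau b_k)\}\le\sum\{nw_k(1+\tau b_k)-1\}=0$. Therefore
\[
K\ge2\sum\log(1+\tau b_k)\ge2\tau T-\tau^2T/\tau=\tau T .
\]

If $\delta<1$, the weights $w_k=(1-b_k)/(n-T)$ are feasible by the normal equations. Therefore
\[
K\le2n\log(1-T/n)-2\sum\log(1-b_k)\le-2T+2T+\frac{T}{1-\delta}.\qedhere
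\]
\end{proof}

Let $E_n$ denote the average over the pooled sample. Let $E$ denote expectation when $D$ is Bernoulli$(\lambda)$ and $X$ given $D=i$ has law $F_i$. The mean of $E_nf$ is then $Ef$. By \eqref{drm}, with $h$ and $h_1$ evaluated at $\theta^*$,
\begin{equation}\label{mix}
Ef(X)=E_0\{h(X)f(X)\},\qquad E(D\mid X)=h_1(X).
\end{equation}
Define
\[
s(\theta)=\{h_1(X;\theta)-D\}Q(X),\qquad
\phi(\eta)=\begin{pmatrix}s(\theta)\\ m(X;\eta)\end{pmatrix},\qquad
Z=\begin{pmatrix}Z_s\\Z_m\end{pmatrix}=n^{1/2}E_n\phi(\eta^*),
\]
and write $\dot\phi=\partial\phi/\partial\eta^\top$. We have $\partial\ell_{nd}/\partial\theta=-nE_ns$ and $\partial s/\partial\psi^\top=0$, while
\begin{equation}\label{deriv}
\frac{\partial s}{\partial\theta^\top}=h_1(1-h_1)QQ^\top,\qquad
\frac{\partial m}{\partial\psi^\top}=\frac1h\frac{\partial G}{\partial\psi^\top},\qquad
\frac{\partial m}{\partial\theta^\top}=\frac1h\Big(\frac{\partial G}{\partial\theta^\top}-h_1GQ^\top\Big).
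\end{equation}
In particular, $\ell_{nd}$ is concave.

Since $h\ge1-\lambda$ and $0<h_1<1$, both $\|\phi\|^2$ and $\|\dot\phi\|$ are bounded on $B_0$ by a multiple of $R+\|Q\|^2$. This bound is integrable under both distributions. For $\|Q\|^2$, use C3 under $F_0$; under $F_1$, C2 says that $Q$ has a finite moment generating function near zero.

\begin{lemma}\label{lem:score}
\begin{enumerate}
\item[(a)] At $\eta^*$, $E\phi=0$, $E\phi\phi^\top=V$ and $E\dot\phi=U^\top$. The matrix $V$ is positive definite, $U^\top$ has full column rank, and $Z=O_p(1)$.
\item[(b)] There is a constant vector $c\neq0$ with $Uc=0$ and $c^\top Z=0$, such that $LZ\to N(0,LVL^\top)$ in distribution for every matrix $L$ with $LVc=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{mix}, $E(s\mid X)=0$, $E(ss^\top\mid X)=h_1(1-h_1)QQ^\top$ and $Em=E_0G=0$. The three formulas now follow from \eqref{mix}, \eqref{deriv} and $h(1-h_1)=1-\lambda$. By C3 and C4, $A_{\theta\theta}$ and $A_{uu}$ are positive definite and $A_{\psi u}$ has rank $p$, which gives the claims on $V$ and $U$. Finally, $Z$ has mean zero and total variance at most $\operatorname{tr}V$.

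(b) The first entries of $s$ and $m$ are $s_1=h_1-D$ and $m_1=(\omega-1)/h$, and $h_1-\lambda=\lambda(1-\lambda)m_1$. This defines a constant vector $c$ for which
\begin{equation}\label{key}
D-\lambda=-s_1+\lambda(1-\lambda)m_1=c^\top\phi(\eta)\qquad\text{for every }\eta .
\end{equation}
Differentiating \eqref{key} in $\eta$ and taking expectations gives $Uc=0$. Averaging it over the sample gives $c^\top Z=0$.

If $LVc=0$, then \eqref{key} gives $E\{(D-\lambda)L\phi\}=0$ at $\eta^*$. Together with $E(L\phi)=0$, this says that $L\phi$ has mean zero given $D=0$ and given $D=1$. The central limit theorem, applied to each of the two independent samples, shows that $LZ$ is asymptotically centered normal with covariance $E(L\phi\phi^\top L^\top)=LVL^\top$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the following uniform law of large numbers (Newey and McFadden, 1994, Lemma 2.4). If $f(y;\eta)$ is continuous in $\eta$ on a compact set and dominated by an integrable function of $y$, then its mean is continuous in $\eta$, and its i.i.d.\ averages converge to that mean uniformly in probability. Applied to each sample, this covers $E_n\dot\phi$ and $E_nmm^\top$ on $B_0$.

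Write $\eta_v=\eta^*+n^{-1/2}v$. Let $v_\theta$ and $\theta_v$ be the $\theta$-parts of $v$ and $\eta_v$, and put $\|z\|_A^2=z^\top Az$. For $\eta_v\in B_0$, Taylor's formula with integral remainder gives
\begin{align}
n^{1/2}E_n\phi(\eta_v)&=Z+U_n^\top v,\label{t1}\\
2\{\ell_{nd}(\theta^*)-\ell_{nd}(\theta_v)\}&=2Z_s^\top v_\theta+v_\theta^\top A_nv_\theta .\label{t2}
\end{align}
Here $U_n^\top$ and $A_n$ are weighted averages of $E_n\dot\phi$ and $E_n\partial s/\partial\theta^\top$ along the segment from $\eta^*$ to $\eta_v$.

By the uniform law and Lemma~\ref{lem:score}(a), these matrices converge in probability to $U^\top$ and $A_{\theta\theta}$ when $v=O_p(1)$. They also stay uniformly close to these limits on a small ball. So for any sufficiently small $B\subset B_0$ there is an $\epsilon>0$ such that, with probability tending to one,
\begin{equation}\label{nondeg}
\epsilon\|v\|\le\|U_n^\top v\|,\qquad \|U_n\|\le1/\epsilon,\qquad A_n\ge\epsilon I\qquad\text{for all }\eta_v\in B .
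\end{equation}

\medskip\noindent
\emph{Step 1: quadratic approximation.}
Let $v=O_p(1)$ be random, and apply Lemma~\ref{lem:ls} to $z_k=m(X_k;\eta_v)$. Their mean $\bar z$ is $O_p(n^{-1/2})$ by \eqref{t1}, and $S=n^{-1}\sum z_kz_k^\top=A_{uu}+o_p(1)$. Thus $b_k=z_k^\top S^{-1}\bar z$ and $T=n\bar z^\top S^{-1}\bar z=O_p(1)$. Integrability of $R$ gives $\max_kR(X_k)=o_p(n)$, so $\max_k\|z_k\|=o_p(n^{1/2})$ and $\delta=o_p(1)$. Lemma~\ref{lem:ls} now yields
\[
K_n(\eta_v)=\|n^{1/2}E_nm(\eta_v)\|^2_{A_{uu}^{-1}}+o_p(1).
\]
In particular, $K_n(\eta^*)=O_p(1)$.

Put $\kappa_n=2\ell_{nd}(\theta^*)+\|Z_s\|^2_{A_{\theta\theta}^{-1}}$. Completing the square in \eqref{t2} gives
\begin{equation}\label{logit}
\kappa_n-2\ell_{nd}(\theta_v)=\|Z_s+A_{\theta\theta}v_\theta\|^2_{A_{\theta\theta}^{-1}}+o_p(1).
\end{equation}
Adding the last two displays and using \eqref{factor} and \eqref{t1}, we obtain
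\begin{equation}\label{quad}
\kappa_n-2\ell_n(\eta_v)=M(v)+o_p(1),\qquad M(v)=\|Z+U^\top v\|^2_{V^{-1}} .
\end{equation}

\medskip\noindent
\emph{Step 2: existence and rate.}
The pairs $(\eta,w)$ with $\eta\in B$, $w_k\ge0$, $\sum w_k=1$ and $\sum w_km(X_k;\eta)=0$ form a compact set. On it, $e^{\ell_{nd}(\theta)}\prod(nw_k)$ is continuous, and it is somewhere positive when $K_n(\eta^*)<\infty$. So a maximizer $\hat\eta=\eta_{\hat v}$ exists with probability tending to one.

By \eqref{factor}, \eqref{t2} and \eqref{nondeg}, the inequality $\ell_n(\hat\eta)\ge\ell_n(\eta^*)$ implies
\begin{equation}\label{rate}
K_n(\hat\eta)+\epsilon\|\hat v_\theta\|^2\le K_n(\eta^*)+2\|Z_s\|\,\|\hat v_\theta\| .
\end{equation}
Since $K_n\ge0$, both $\hat v_\theta$ and $K_n(\hat\eta)$ are $O_p(1)$. The first bound and \eqref{t1} give $n^{1/2}E_ns(\hat\theta)=O_p(1)$, because $s$ does not involve $\psi$. The second bound and Lemma~\ref{lem:ls}, applied to $z_k=m(X_k;\hat\eta)$, give $T=O_p(1)$ and then
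\[
n\|E_nm(\hat\eta)\|^2\le T\,E_n\|m(\hat\eta)\|^2=O_p(1).
\]
Thus $n^{1/2}E_n\phi(\hat\eta)=O_p(1)$, and \eqref{t1} and \eqref{nondeg} give $\hat v=O_p(1)$.

\medskip\noindent
\emph{Step 3: the limit.}
Let $L=-J^{-1}UV^{-1}$ and $\tilde v=LZ=O_p(1)$. Then $M(v)=M(\tilde v)+\|v-\tilde v\|_J^2$ for all $v$. With probability tending to one, $\eta_{\tilde v}\in B$ and hence $\ell_n(\hat\eta)\ge\ell_n(\eta_{\tilde v})$. Applying \eqref{quad} at $\hat v$ and at $\tilde v$ gives $\|\hat v-\tilde v\|_J^2\le o_p(1)$, that is,
\[
n^{1/2}(\hat\eta-\eta^*)=LZ+o_p(1).
\]
Finally, $LVc=-J^{-1}Uc=0$ and $LVL^\top=J^{-1}$, so Lemma~\ref{lem:score}(b) completes the proof. \qed

\section{Proofs of Theorems \ref{thm:lr} and \ref{thm:valid}}

\noindent\emph{Theorem \ref{thm:lr}.}
Let $\mathcal N$ be the null space of the Jacobian of $H$ at $\eta^*$. Step 2 applies unchanged on the compact set $B\cap\{H=0\}$, which contains $\eta^*$. So the constrained maximizer $\eta_{\check v}$ has $\check v=O_p(1)$, and $H(\eta_{\check v})=0$ puts $\check v$ within $o_p(1)$ of $\mathcal N$. Conversely, by the implicit function theorem, the minimizer of $M$ over $\mathcal N$, which is $O_p(1)$, lies within $o_p(1)$ of some $v$ with $H(\eta_v)=0$. Hence \eqref{quad} gives
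\[
R_n=\min_{v\in\mathcal N}M(v)-M(\tilde v)+o_p(1)=\min_{v\in\mathcal N}\|v-\tilde v\|_J^2+o_p(1).
\]
The leading term is the squared distance from the asymptotically standard normal vector $J^{1/2}\tilde v$ to a subspace of codimension $t$. \qed

\medskip\noindent\emph{Theorem \ref{thm:valid}.}
Let $B_\theta$ be the projection of $B$ onto the $\theta$-coordinates. By \eqref{t2} and \eqref{nondeg}, the maximizer $\tilde\theta$ of $\ell_{nd}$ over $B_\theta$ is $\theta^*+O_p(n^{-1/2})$. With probability tending to one it is interior, and so is a global maximizer by concavity. The quadratic in \eqref{logit} has minimum zero at an $O_p(1)$ point, so $2\sup\ell_{nd}=\kappa_n+o_p(1)$. By \eqref{quad}, $W_n=\min_vM(v)+o_p(1)$.

This minimum is the squared distance from $V^{-1/2}Z$ to the column space of $V^{-1/2}U^\top$. By Lemma~\ref{lem:score}(b), $V^{1/2}c$ is orthogonal to that space and to $V^{-1/2}Z$. So the minimum equals $\|\Pi V^{-1/2}Z\|^2$, where $\Pi$ projects onto the orthogonal complement of $V^{1/2}c$ and the column space together. The rank of $\Pi$ is $(d+r+2)-(p+d+1)-1=r-p$. Lemma~\ref{lem:score}(b) with $L=\Pi V^{-1/2}$ gives $\Pi V^{-1/2}Z\to N(0,\Pi)$, and the claim follows. \qed

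\section{Proofs of Corollary \ref{cor} and Example \ref{ex}}

\noindent\emph{Corollary \ref{cor}.}
Take $B\subset\Psi\times\Theta_0$, let $\rho$ be its radius, and let $\hat\eta$ now be a global maximizer. On the boundary of $B_\theta$, the left side of \eqref{t2} is at least $\epsilon\rho^2n-O_p(n^{1/2})$, uniformly. By concavity this bound, once positive, extends outside $B_\theta$. At $\hat\theta$ the same quantity is at most $K_n(\eta^*)=O_p(1)$, by \eqref{factor}. So $\hat\theta\in B_\theta$ with probability tending to one, and \eqref{rate} holds.

As in Step 2, it follows that $\hat\theta\to\theta^*$ and $E_nm(\hat\eta)\to0$ in probability. On $\Psi\times\Theta_0$, $E_nm$ converges uniformly to the continuous function $Em$. At $\theta=\theta^*$ this function equals $E_0\{G(X;\psi,\theta^*)\}$, which vanishes only at $\psi^*$. Compactness gives $\hat\psi\to\psi^*$ in probability, and Theorem~\ref{thm:main} applies. \qed

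\medskip\noindent\emph{Example \ref{ex}.}
At the true value, $G=(e^{x-3/2}-1,\;x-1,\;x^2-2)^\top$ has mean zero and linearly independent entries. Also $E_0(\partial g/\partial\psi)=(-1,0)^\top$, and $g$ is free of $\theta$. The smoothness and moment conditions are clear for normal distributions.

At the maximizer $\tilde\theta$ of $\ell_{nd}$ we have $E_ns=0$, so \eqref{key} gives $E_nm_1=0$. Since $g\equiv0$ at $\psi=0$, uniform weights are feasible at $(0,\tilde\theta)$, and \eqref{factor} gives $\ell_n(0,\tilde\theta)=\sup\ell_{nd}$. This value exceeds $\max_B\ell_n$ by $W_n/2$. As $W_n\to\chi_1^2$ by Theorem~\ref{thm:valid}, the excess is positive with probability tending to one. \qed

\section*{References}
{\small
\begin{description}
\item Carroll, R. J., Wang, S. and Wang, C. Y. (1995). Prospective analysis of logistic case-control studies. \emph{J. Amer. Statist. Assoc.} 90, 157--169.
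\item Imbens, G. W. (1992). An efficient method of moments estimator for discrete choice models with choice-based sampling. \emph{Econometrica} 60, 1187--1214.
\item Imbens, G. W. and Lancaster, T. (1994). Combining micro and macro data in microeconometric models. \emph{Rev. Econom. Stud.} 61, 655--680.
\item Liang, H. and Chen, J. (2023). Global consistency of empirical likelihood. arXiv:2303.16410.
\item Namkoong, H. (2026). Empirical likelihood for directionally differentiable functionals. arXiv:2603.27743.
\item Nesterov, Y. and Nemirovskii, A. (1994). \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM.
\item Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. In \emph{Handbook of Econometrics}, Vol.~4, 2111--2245. Elsevier.
\item Newey, W. K. and Smith, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. \emph{Econometrica} 72, 219--255.
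\item Owen, A. B. (2001). \emph{Empirical Likelihood}. Chapman \& Hall/CRC.
\item Owen, A. B. (2013). Self-concordance for empirical likelihood. \emph{Canad. J. Statist.} 41, 387--397.
\item Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57, 1027--1057.
\item Prentice, R. L. and Pyke, R. (1979). Logistic disease incidence models and case-control studies. \emph{Biometrika} 66, 403--411.
\item Qin, J. (2000). Combining parametric and empirical likelihoods. \emph{Biometrika} 87, 484--490.
\item Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. \emph{Ann. Statist.} 22, 300--325.
\item Qin, J. and Zhang, B. (1997). A goodness-of-fit test for logistic regression models based on case-control data. \emph{Biometrika} 84, 609--618.
\item Qin, J., Zhang, H., Li, P., Albanes, D. and Yu, K. (2015). Using covariate-specific disease prevalence information to increase the power of case-control studies. \emph{Biometrika} 102, 169--180.
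\item Tripathi, G. (2011). Moment-based inference with stratified data. \emph{Econometric Theory} 27, 47--73.
\item Yuan, M., Li, P. and Wu, C. (2021). Semiparametric empirical likelihood inference with estimating equations under density ratio models. arXiv:2102.13232.
\item Zou, F., Fine, J. P. and Yandell, B. S. (2002). On empirical likelihood for a semiparametric mixture model. \emph{Biometrika} 89, 61--75.
\end{description}
}

\end{document}
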